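# ON THE EXTENSION OF FISHER'S EXACT TEST TO CONFIDENCE INTERVALS FOR THE DIFFERENCE OF TWO PROPORTIONS

Claude

*Autonomous unpublished manuscript*

Fisher's exact test removes the nuisance parameter from the hypothesis $p_1=p_0$ by conditioning, a device that is not available when $p_1-p_0=\delta\ne0$. We show that the nuisance parameter can be removed exactly for every $\delta$. For all sample sizes, an explicit formula gives a randomized one-sided confidence interval for $p_1-p_0$ whose coverage probability is identically $1-\alpha$. The interval is unbiased and nested. Its tests are optimal among similar tests on explicit regions of the parameter space, and, away from the boundary, their power is within $O(1/n)$ of that of any valid competitor. Dropping the randomization gives a valid closed-form $p$-value that equals Fisher's at $\delta=0$. The construction extends, with constant coverage and asymptotic efficiency, to linear combinations of any number of proportions, bounded means or Poisson means.

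**1. Introduction.** Let $X\sim Bin(n,p_1)$ and $Y\sim Bin(m,p_0)$ be independent, with $n,m\ge1$. We seek an interval $[L,1]$ for $\Delta=p_1-p_0$, and with it a family of tests of

$$H_0(\delta):\Delta\le\delta\quad\text{vs.}\quad H_A(\delta):\Delta>\delta,\qquad -1<\delta<1.\tag{1}$$

Negative $\delta$ arises in noninferiority trials, and positive $\delta$ when a treatment must beat a control by a margin. Two properties are desirable.

(i) The coverage probability equals $1-\alpha$ whatever the value of $p_0$. The tests then reject with probability exactly $\alpha$ when $\Delta=\delta$, and are called *similar*. On a finite sample space this requires an auxiliary random number, as in Stevens (1950).

(ii) False values $\delta<\Delta$ are excluded with the largest possible probability.

At $\delta=0$ the answer is classical. Tocher's (1950) randomized form of Fisher's test conditions on $X+Y$ and is uniformly most powerful unbiased. The argument works for the odds ratio but not for the difference, because for $\delta\neq 0$ the null family is curved.

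The usual substitute is to order the sample points and maximize a tail probability over $p_0$; see Barnard (1947), Buehler (1957), Santner and Snell (1980) and Chan and Zhang (1999). Wang (2010) found the smallest interval under each ordering and built a particular ordering by induction. These intervals require a numerical search, and their coverage varies with $p_0$. They can also be incoherent. Wang's 96% interval may be shorter than his 95% interval (Fay and Hunsberger, 2021), and the exact score $p$-value need not be monotone in $\delta$ (Röhmel, 2005). Fay, Proschan and Brittain (2015) proposed melded intervals, which agree with Fisher's test at $\delta=0$, and conjectured that they are conservative.

Property (i) alone can be had by discarding information. For example, one may pair the trials and convert each pair into one Bernoulli trial with success probability $(1+\Delta)/2$. Schlag (2008) used random conversions to binary data for bounded means. We know of no earlier interval for $\Delta$ that has property (i) and is also efficient. This paper constructs one in closed form, with no ordering to choose and no maximization over $p_0$.

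The closest earlier work is Zhu and Duchi (2026). For the mean of a single nonnegative sample, they proved a ratio of two integrals to be a valid $p$-value, using a leave-one-out multiplier of the form $\min\{\alpha A,(1-\alpha)B\}$. We use a multiplier of the same form, and our Poisson formula is a close relative of theirs. Their result, like that of Vlassis and Thomas (2026), is an inequality for a hypothesis that specifies the bound on each mean. In (1) neither mean is specified, and we need an identity. The new ingredients are a function attached to each sample that does not involve its unknown mean, and a positivity lemma for products of such functions. Writing a similar test as $\alpha$ plus the image of an operator goes back to Wijsman (1958) and Linnik (1968).

Section 2 constructs the interval, and Section 3 gives its nonrandomized version. Section 4 proves optimality in finite and in large samples. Section 5 treats linear combinations of bounded means and of Poisson means. Section 6 contains closing remarks. Throughout, $0<\alpha<1$, $t^\pm=\max(\pm t,0)$, and $z_\alpha$ is the upper $\alpha$ quantile of the standard normal distribution $\Phi$.

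**2. An interval with constant coverage probability.** It is convenient to count failures in the second sample. Put

$$V=m-Y,\quad v=m-y,\quad p=p_1,\quad s=1-p_0,\quad \tau=1+\delta .$$

Then $V\sim Bin(m,s)$ and $\Delta-\delta=p+s-\tau$. For integers $0\le x\le n$ and real $t$, let

$$K_{n,x}(t)=\frac1{n!}\int_{t^-}^\infty e^{-u}u^{n-x}(u+t)^x\,du.\tag{2}$$

The following facts are read from (2).

(K1) $K_{n,x}$ is a polynomial on $t\ge0$, $K_{n,x}(0)=1$, and $K_{n,x}(t)=e^tK_{n,n-x}(-t)$.

(K2) $K_{n,x}$ is positive and nondecreasing, and $K_{n,x+1}(t)-K_{n,x}(t)$ has the sign of $t$.

(K3) For $0<c<1$, $e^{-ct}K_{n,x}(t)$ is proportional to the density of $G_{x+1}/c-G'_{n-x+1}/(1-c)$. Here $G$ and $G'$ are independent standard gamma variables with the indicated shapes.

DEFINITION 1. A *cell* is a pair of integers $(i,j)$ with $0\le i<n$ and $0\le j<m$. For each cell, let

$$A(i,j)=\int_0^\infty e^{-\tau t}K_{n-1,i}(t)K_{m-1,j}(t)\,dt,\qquad B(i,j)=\int_{-\infty}^0 e^{-\tau t}K_{n-1,i}(t)K_{m-1,j}(t)\,dt,$$

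$$\pi=\frac{B}{A+B},\qquad \psi=\min\{\alpha A,(1-\alpha)B\}.$$

Expanding the polynomials gives

$$A(i,j)=\sum_{a=0}^i\sum_{b=0}^j\binom{a+b}{a}\frac{\binom ia\binom jb}{\binom{n-1}a\binom{m-1}b}\,\tau^{-a-b-1}.\tag{3}$$

By (K1), $B(i,j)$ is the same sum with $(i,j,\tau)$ replaced by $(n-1-i,\,m-1-j,\,2-\tau)$. Hence $\pi$ increases strictly and continuously from 0 to 1 as $\delta$ runs through $(-1,1)$. By (K2), $\pi$ is decreasing in $i$ and in $j$.

For a function $g$ on the cells, define a function on the sample space by

$$Dg(x,v)=\sum_{a,b\in\{0,1\}}(a+b-\tau)\Big(\frac xn\Big)^a\Big(1-\frac xn\Big)^{1-a}\Big(\frac vm\Big)^b\Big(1-\frac vm\Big)^{1-b}g(x-a,v-b).$$

A term whose argument is not a cell has weight zero. If $\xi$ and $\eta$ are the first trials of $X$ and $V$, then $Dg(X,V)$ is the conditional expectation of $(\xi+\eta-\tau)g(X-\xi,V-\eta)$ given $(X,V)$. Therefore

$$E\,Dg(X,V)=(\Delta-\delta)\,E\,g(X',V'),\tag{4}$$

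where $X'\sim Bin(n-1,p)$ and $V'\sim Bin(m-1,s)$ are independent.

DEFINITION 2. Let $U$ be uniform on $(0,1)$ and independent of the data. With $\sup\varnothing=-1$, put

$$\phi_\delta=\alpha+D\psi,\qquad L_U=\sup\{\delta\in(-1,1):U<\phi_\delta(X,V)\}.$$

THEOREM 1. *For all $n$, $m$ and $\alpha$ the following hold.*

(a) *$0\le\phi_\delta\le1$, and $\phi_\delta$ is continuous, nondecreasing in $\alpha$ and nonincreasing in $\delta$.*

(b) *For each cell, $\phi_\delta(i,j)=0$ if $\pi(i,j)\ge\alpha$, and $\phi_\delta(i+1,j+1)=1$ if $\pi(i,j)\le\alpha$.*

(c) *For all $p_1,p_0\in[0,1]$ and $-1<\delta<1$,*

$$\Pr(L_U>\delta)=\alpha+(\Delta-\delta)E\,\psi(X',V').\tag{5}$$

*In particular, $[L_U,1]$ has coverage probability exactly $1-\alpha$ whenever $|\Delta|<1$.*

REMARK 1. Since $\psi>0$, (5) shows that the interval is unbiased: each $\delta<\Delta$ is excluded with probability greater than $\alpha$. At $\Delta=\pm1$ the coverage is at least $1-\alpha$. By (a), the intervals are nested in $\alpha$. The limits for $\alpha/2$ and $1-\alpha/2$, computed with the same $U$, therefore form a central two-sided interval with coverage exactly $1-\alpha$ for $|\Delta|<1$.

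REMARK 2. By (b) and the monotonicity of $\pi$, the test randomizes at no more than one point of each diagonal $x+y=\text{const}$, just as Tocher's test does.

Identity (4) holds for any $g$, so the substance of the theorem lies in (a) and (b). We prove the key step in a form that will be used again in Section 5.

DEFINITION 3. A *splitting* consists of numbers $z_0,\dots,z_R\in[0,1]$ and nonnegative locally Lipschitz functions $f_0,\dots,f_R$ with $\sum_r f_r(0)=1$. Each $f_r$ and $|f_r'|$ is bounded by a polynomial in $|t|$ times $\min(1,e^t)$, and two conditions hold.

(S1) $f_r(0)>0$ for all $r$, with two permitted exceptions: $f_0$ may vanish on $(-\infty,0]$, and $f_R$ may vanish on $[0,\infty)$. If $r<r'$ and neither function is exceptional, then $t\{f_r(t)/f_r(0)-f_{r'}(t)/f_{r'}(0)\}\ge0$.

(S2) The partial sums $Q_r=\sum_{r'\le r}(f_{r'}'-z_{r'}f_{r'})$ satisfy $Q_r\ge0$ and $Q_R=0$ almost everywhere.

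Take $k$ splittings $(z_{l,r},f_{l,r})$, weights $w_l>0$, and $0<\tau<\sum_l w_l$. For a multi-index $I=(r_1,\dots,r_k)$, put

$$F_I(t)=\prod_l f_{l,r_l}(w_lt),\qquad c_I=\sum_l w_lz_{l,r_l}.$$

Let $A_I$ and $B_I$ be the integrals of $e^{-\tau t}F_I(t)$ over $t>0$ and $t<0$, and let $J_I=\alpha A_I-(1-\alpha)B_I$. Call $I$ *regular* if $F_I(0)>0$. If $I$ is not regular, then $A_I=0$ or $B_I=0$.

LEMMA 1. *The function*

$$\phi=\alpha+\sum_I(c_I-\tau)\min\{\alpha A_I,(1-\alpha)B_I\}\tag{6}$$

*takes values in $[0,1]$. It is continuous, nondecreasing in $\alpha$ and nonincreasing in $\tau$, and*

$$\phi=\sum_I(\tau-c_I)J_I^+=1-\sum_I(c_I-\tau)J_I^-.\tag{7}$$

PROOF. Allow $\alpha\in[0,1]$, and write

$$J(F)=\alpha\int_0^\infty e^{-\tau t}F\,dt-(1-\alpha)\int_{-\infty}^0e^{-\tau t}F\,dt .$$

Integration by parts gives $\tau J(F_I)=F_I(0)+J(F_I')$. Let $\mathcal D$ be a *lower set* of multi-indices, so that $I\in\mathcal D$ and $I'\le I$ coordinatewise imply $I'\in\mathcal D$. Then

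$$\phi_{\mathcal D}:=\sum_{I\in\mathcal D}(\tau-c_I)J_I=\sum_{I\in\mathcal D}F_I(0)+J(G_{\mathcal D}),$$

where, by the product rule,

$$G_{\mathcal D}(t)=\sum_lw_l\sum_{I\in\mathcal D}(f'_{l,r_l}-z_{l,r_l}f_{l,r_l})(w_lt)\prod_{l'\ne l}f_{l',r_{l'}}(w_{l'}t).$$

Fix $l$ and all the coordinates of $I$ except $r_l$. Then $r_l$ runs over an initial segment, so (S2) gives $G_{\mathcal D}\ge0$. This function involves neither $\alpha$ nor $\tau$. Hence $\phi_{\mathcal D}$ is nondecreasing in $\alpha$ and nonincreasing in $\tau$.

When $\mathcal D$ contains every index, $G_{\mathcal D}=0$. Thus $\sum_I(\tau-c_I)J_I=1$, and the case $\alpha=1$ gives $\sum_I(\tau-c_I)A_I=1$. The minimum in (6) equals $\alpha A_I-J_I^+$, so (7) follows.

Next we claim that $J_I>0$ and $I'\le I$ imply $J_{I'}\ge0$. If $F_{I'}$ contains an exceptional $f_0$, then $B_{I'}=0$ and the claim is clear. Otherwise $F_I$ contains none either. Since $A_I>0$, $F_I$ contains no exceptional $f_R$, and so neither does $F_{I'}$. Both indices are then regular, and (S1) gives $J_{I'}/F_{I'}(0)\ge J_I/F_I(0)>0$.

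By the claim and (7), $\phi=\phi_{\mathcal D}$, where $\mathcal D$ is the smallest lower set containing $\{I:J_I>0\}$. So the locally Lipschitz function $\phi$ agrees at every $(\alpha,\tau)$ with one of the finitely many smooth functions $\phi_{\mathcal D}$. Along a line parallel to either axis, its derivative agrees almost everywhere with that of some $\phi_{\mathcal D}$. This proves both monotonicity statements. Finally, (7) gives $\phi=0$ at $\alpha=0$ and $\phi=1$ at $\alpha=1$. □

PROOF OF THEOREM 1. For the first sample take $z_0=0$, $z_1=1$, $f_1=K_{n,x}'$ and $f_0=K_{n,x}-K'_{n,x}$. Differentiating (2) and using (K1) gives

$$f_1=\begin{cases}\frac xnK_{n-1,x-1},&x\ge1,\\ e^t(t^-)^n/n!,&x=0,\end{cases}\qquad f_0=\begin{cases}(1-\frac xn)K_{n-1,x},&x<n,\\ (t^+)^n/n!,&x=n.\end{cases}$$

The growth condition follows from (K1), and (S1) from (K2). Also $Q_0=f_0'\ge0$ and $Q_1=K_{n,x}'-f_1=0$. So this is a splitting.

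Split the second sample in the same way and take $w_1=w_2=1$. An index $(a,b)$ is regular exactly when $(x-a,v-b)$ is a cell, and (6) becomes $\alpha+D\psi$. Lemma 1 proves (a).

Suppose $(x,v)$ is a cell and $\pi(x,v)\ge\alpha$. Regular indices have $J_I\le0$ because $\pi$ is decreasing. The other indices have $A_I=0$ because $x<n$ and $v<m$. So $\phi_\delta(x,v)=0$ by (7). Likewise, if $(x-1,v-1)$ is a cell with $\pi(x-1,v-1)\le\alpha$, then every $J_I\ge0$ and $\phi_\delta(x,v)=1$. This proves (b).

By (a), the events $\{L_U>\delta\}$ and $\{U<\phi_\delta\}$ coincide. Now (4) gives (c). □

EXAMPLE 1. Let $n=4$, $m=1$, $\alpha=0.05$ and $\delta=-1/2$. For $i=0,\dots,3$, formula (3) gives

$$A=\Big(2,\frac{10}3,\frac{22}3,30\Big),\quad B=\Big(\frac{130}{81},\frac{86}{81},\frac{22}{27},\frac23\Big),\quad \psi=\Big(\frac1{10},\frac16,\frac{11}{30},\frac{19}{30}\Big).$$

The resulting test is in Table 1. Its rejection probability is $1/20$ at every $(p_1,p_0)$ with $p_0=p_1+1/2$.

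TABLE 1. *The test $\phi_{-1/2}$ and the nonrandomized 95% limit $L$ of Section 3, for $n=4$ and $m=1$*

| | $x=0$ | $x=1$ | $x=2$ | $x=3$ | $x=4$ |
|---|---|---|---|---|---|
| $\phi_{-1/2}$, $y=0$ | 1/10 | 3/20 | 4/15 | 13/24 | 1 |
| $\phi_{-1/2}$, $y=1$ | 0 | 0 | 0 | 13/120 | 11/30 |
| $L$, $y=0$ | −0.950 | −0.946 | −0.817 | −0.629 | −0.363 |
| $L$, $y=1$ | −1 | −0.987 | −0.902 | −0.751 | −0.527 |

**3. A nonrandomized interval.** Let $\bar\tau=\min(\tau,1)$, and define

$$P_\delta(x,y)=\begin{cases}\pi(x-1,v-1),&x\ge1,\ v\ge1,\\ \Pr\{Bin(m,\bar\tau)\ge v\},&x=0,\\ \Pr\{Bin(n,\bar\tau)\ge x\},&v=0.\end{cases}$$

Let $L(x,y)$ be the unique solution $\delta$ of $P_\delta(x,y)=\alpha$, except that $L(0,m)=-1$.

THEOREM 2. (a) *$\Pr\{P_\delta(X,Y)\le\alpha\}\le\alpha$ under $H_0(\delta)$. Thus $[L,1]$ is a $1-\alpha$ confidence interval, nested in $\alpha$.*

(b) *$P_0$ is the one-sided $p$-value of Fisher's exact test.*

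(c) *$L$ is nondecreasing in $x$ and nonincreasing in $y$. For $0<x<n$ and $0<y<m$,*

$$L(x,y)\le L_U\le L(x+1,y-1).\tag{8}$$

PROOF. If $x,v\ge1$ and $P_\delta\le\alpha$, then $\phi_\delta=1$ by Theorem 1(b). For $\delta\ge0$ these are the only rejected points, so (a) follows from (5).

For $\delta<0$ we modify $\psi$ along two edges. Let $A^\circ(j)$, $B^\circ(j)$ and $\psi^\circ(j)$ be as in Definition 1, but with the factor $K_{n-1,i}$ omitted. By (K3) and the beta-binomial identity,

$$\frac{B^\circ(v-1)}{A^\circ(v-1)+B^\circ(v-1)}=\Pr\{Bin(m,\tau)\ge v\}.$$

Lemma 1 with $k=1$ shows, as in the proof of Theorem 1, that

$$\phi^\circ(v)=\alpha+(1-\tau)\frac vm\psi^\circ(v-1)-\tau\Big(1-\frac vm\Big)\psi^\circ(v)$$

is nonnegative and equals 1 when $P_\delta(0,y)\le\alpha$. Since $K_{n-1,0}$ equals 1 on $t\ge0$ and is at most 1 on $t<0$,

$$A(0,j)=A^\circ(j),\qquad B(0,j)\le B^\circ(j).\tag{9}$$

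So $\psi(0,j)\le\psi^\circ(j)$. Define $\psi^\bullet(i)\ge\psi(i,0)$ in the same way from the first sample.

Let $\psi^*$ equal $\psi^\circ(j)$ at $(0,j)$ and $\psi^\bullet(i)$ at $(i,0)$, the larger of the two at $(0,0)$, and $\psi$ elsewhere. Put $\phi^*=\alpha+D\psi^*$. As $\tau<1$, the only negative coefficient in $Dg(x,v)$ is that of $g(x,v)$. Therefore:

- $\phi^*\ge\phi_\delta$ when $x,v\ge1$;
- $\phi^*(0,v)\ge\phi^\circ(v)$ when $v\ge1$, and symmetrically on the edge $v=0$;
- $\phi^*(0,0)=\alpha-\tau\psi^*(0,0)\ge0$, because $A^\circ(0)=1/\tau$.

Thus $\phi^*\ge1\{P_\delta\le\alpha\}$ everywhere. By (4), $E\phi^*\le\alpha$ when $\Delta\le\delta$, which proves (a).

For (b), Theorem 1(b) with $\alpha$ near 0 and near 1 gives $DA(i,j)=-1$ and $DB(i+1,j+1)=1$. Let $\tilde A$ and $\tilde B$ be $A$ and $B$ multiplied by $\binom{n-1}i\binom{m-1}j$, and zero off the cells. At $\tau=1$ these identities read

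$$\tilde A(i,j)-\tilde A(i-1,j-1)=\binom ni\binom mj,\qquad \tilde B(i,j)-\tilde B(i+1,j+1)=\binom n{i+1}\binom m{j+1}.$$

So $\tilde B(x-1,v-1)$ and $\tilde A(x-1,v-1)$ are the sums of $\binom n{x+r}\binom m{y-r}$ over $r\ge0$ and over $r<0$. Hence $P_0$ is the hypergeometric tail. When $x=0$ or $y=m$, both $p$-values equal 1.

The monotonicity in (c) follows from that of $\pi$, together with (9) and its analogue on the other edge. Theorem 1(b) gives (8). □

EXAMPLE 1 (Continued). The limit $L$ is shown in Table 1. With a single control observation it is quite conservative, as Fisher's test is. At $(4,0)$ it equals $-0.363$, whereas Wang (2010) obtains $-0.095$.

**4. Optimality.** By sufficiency, tests may be taken to be functions of $(X,V)$ with values in $[0,1]$. Let $\kappa=p_1p_0+(1-p_1)(1-p_0)$.

THEOREM 3. *Let $0<p_1,p_0<1$.*

(a) *If $\delta\le0$ and $\Delta-\delta>2|\delta|\kappa$, then $\phi_\delta$ is the unique most powerful similar test at $(p_1,p_0)$.*

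(b) *If $\delta\ge0$ and $\delta-\Delta>2\delta\kappa$, then $\phi_\delta$ uniquely minimizes the rejection probability at $(p_1,p_0)$ among similar tests.*

(c) *No other test rejects at most as often as $\phi_\delta$ throughout $H_0(\delta)$ and at least as often throughout $H_A(\delta)$. If $\delta\le0$, no other level-$\alpha$ test is at least as powerful throughout $H_A(\delta)$.*

REMARK 3. At $\delta=0$, part (a) covers all interior alternatives. So $\phi_0$ is Tocher's test, and (a) is his theorem.

PROOF OF THEOREM 3. Let $\tau\le1$, and let $\phi'$ be similar. The polynomial $E(\phi'-\phi_\delta)$ has degree at most $n$ in $p$ and at most $m$ in $s$. It vanishes on a segment of the line $p+s=\tau$. Hence

$$E(\phi'-\phi_\delta)=(p+s-\tau)\sum_{\text{cells}}\chi\,\omega,\qquad \omega(i,j)=p^i(1-p)^{n-1-i}s^j(1-s)^{m-1-j},\tag{10}$$

for some coefficients $\chi(i,j)$. Put $\chi=0$ off the cells. Comparing coefficients gives

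$$\binom nx\binom mv(\phi'-\phi_\delta)(x,v)=(2-\tau)\chi(x-1,v-1)+(1-\tau)\{\chi(x-1,v)+\chi(x,v-1)\}-\tau\chi(x,v).\tag{11}$$

Let $\mathcal R$ be the set of cells with $\pi<\alpha$; it is closed under increasing $i$ or $j$. At a cell outside $\mathcal R$ we have $\phi_\delta=0$, so (11) is nonnegative. Induction on $i+j$ gives $\chi\le0$ outside $\mathcal R$.

For $(i,j)\in\mathcal R$, let $d(i,j)$ be the value of (11) at $(i+1,j+1)$. Since $\phi_\delta=1$ there, $d\le0$. Put $a=(1-p)/p$ and $b=(1-s)/s$. Let $h=0$ off $\mathcal R$, and define $h$ on $\mathcal R$ recursively by

$$(2-\tau)h(i,j)=1-(1-\tau)\{a\,h(i-1,j)+b\,h(i,j-1)\}+\tau ab\,h(i-1,j-1).$$

Collecting the coefficient of each $\chi(i,j)$ shows that $\sum_{\mathcal R}h\omega d=\sum_{\mathcal R}\chi\omega$.

The condition $\Delta-\delta>2|\delta|\kappa$ is equivalent to $(1-\tau)(a+b)+\tau ab<2-\tau$. With $M=1/(2-\tau-\tau ab)$, induction then gives $0<h\le M$ on $\mathcal R$. So (10) is nonpositive. Equality forces $\chi=0$ outside $\mathcal R$ and $d=0$ on $\mathcal R$. Downward induction then gives $\chi=0$, which proves (a).

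The substitution $(x,v,\tau,\alpha)\mapsto(n-x,m-v,2-\tau,1-\alpha)$ turns $\phi_\delta$ into $1-\phi_\delta$, so (b) follows from (a). A competitor in (c) is similar by continuity. The regions in (a) and (b) are nonempty, so (c) follows. □

REMARK 4. The proof uses only similarity and the pattern of zeros and ones in Theorem 1(b). So $\phi_\delta$ is the *only* similar test that has this pattern for some increasing set $\mathcal R$ of cells.

The next result shows that no test can be optimal at all alternatives.

PROPOSITION 1. *Suppose $n\ge2$, $\delta<0$, $(1+\delta)^m<\alpha$, and $\alpha$ is not one of the numbers $\pi(i,j)$. Then* (1) *has no uniformly most powerful unbiased test.*

PROOF. Unbiased tests are similar, so by Theorem 3 the only candidate is $\phi_\delta$. By (9), $\pi(0,m-1)\le\tau^m<\alpha$, so all cells $(i,m-1)$ lie in $\mathcal R$. Let $\chi=0$ off $\mathcal R$. Choose $\chi$ on $\mathcal R$ so that $d(1,m-1)=-\varepsilon$ and $d=0$ elsewhere, and define $\phi'$ by (11).

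At the points covered by Theorem 1(b), $\phi'\in[0,1]$ for small $\varepsilon>0$. At every other point, $J_{(0,0)}>0>J_{(1,1)}$, and (7) gives $\phi_\delta<1$. Also by (7), $\phi_\delta$ is concave in $\alpha$ on the interval where $J_{(0,0)}\ge0$, and it equals 1 at $\alpha=1$. So $\phi_\delta>0$ at these points.

Thus $\phi'$ is a test for small $\varepsilon$, and it is unbiased by (5) and (10). We have $\chi(0,m-1)=(1-\tau)\varepsilon/(2-\tau)^2>0$. By (10), $\phi'$ is more powerful than $\phi_\delta$ at $s=1$ and small $p$. □

What can be gained is small, even if competitors need not be similar. Let $\hat\Delta=\hat p_1-\hat p_0$ and $\hat\sigma^2=\hat p_1(1-\hat p_1)/n+\hat p_0(1-\hat p_0)/m$.

THEOREM 4. *For each $\alpha$ and $\varepsilon>0$ there is a constant $C$ such that the following hold whenever $\varepsilon\le n/m\le1/\varepsilon$.*

(a) *If $\hat p_1,\hat p_0\in[\varepsilon,1-\varepsilon]$, both $L$ and $L_U$ are within $C/n$ of $\hat\Delta-z_\alpha\hat\sigma$.*

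(b) *If $p_1,p_0\in[\varepsilon,1-\varepsilon]$ and $-1<\delta<\Delta$, then every $1-\alpha$ lower confidence limit $L'$, randomized or not, satisfies*

$$\Pr(L'>\delta)\le\Pr(L_U>\delta)+C/n.$$

PROOF. We may assume that $n$ is large. All constants depend only on $\alpha$ and $\varepsilon$.

(a) Let $(i,j)$ be $(x-1,v-1)$ or $(x,v)$, and let $\delta=\hat\Delta-\zeta\hat\sigma$ with $|\zeta-z_\alpha|\le1$. Put $c_2=(j+1)/(m+1)$ and $c_1=\tau-c_2$. By (K3), the integrand in Definition 1 is proportional to $g_1g_2$, where $g_1$ and $g_2$ are the densities of

$$G_{i+1}/c_1-G'_{n-i}/(1-c_1)\quad\text{and}\quad G_{j+1}/c_2-G'_{m-j}/(1-c_2).$$

The second has mean zero. Let $\mu$ be the mean of the first, and let $v_1,v_2$ be the two variances, both of order $n$. Direct calculation gives

$$\mu/v_1=\zeta\hat\sigma+O(n^{-1}),\qquad 1/v_1+1/v_2=\hat\sigma^2\{1+O(n^{-1/2})\}.$$

The standardized density of $G_a$ is uniformly within $O(a^{-1/2})$ of the normal density (Petrov, 1975, Chapter VII). By convolution, each $g_l$ is uniformly within $O(n^{-1})$ of the normal density $g_l^0$ with the same mean and variance. So $\int|g_1g_2-g_1^0g_2^0|=O(n^{-1})$, while $\int g_1^0g_2^0$ is of exact order $n^{-1/2}$. Therefore

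$$\pi(i,j)=\Phi\big(-(\mu/v_1)(1/v_1+1/v_2)^{-1/2}\big)+O(n^{-1/2})=\Phi(-\zeta)+O(n^{-1/2}).$$

The root of $\pi(i,j)=\alpha$ thus has $\zeta=z_\alpha+O(n^{-1/2})$. Together with (8), this proves (a).

(b) Put $\gamma=\Delta-\delta$ and $g=\sqrt n\,\gamma$. If $g>n^{1/8}$, then $\Pr(L_U\le\delta)=O(1/n)$ by (a) and Hoeffding's inequality. So assume $g\le n^{1/8}$. Let $\sigma^2=p(1-p)/n+s(1-s)/m$, and consider the null point

$$p^0=p-\gamma\,\frac{p(1-p)}{n\sigma^2},\qquad s^0=s-\gamma\,\frac{s(1-s)}{m\sigma^2}.$$

Let $f$ and $f_0$ be the mass functions at $(p,s)$ and $(p^0,s^0)$. Then

$$\log(f/f_0)=-H+\gamma T/\sigma^2,\qquad T=\beta_1(x/n-p^0)+\beta_2(v/m-s^0).$$

Here $\beta_l=1+O(\gamma)$, and the Kullback–Leibler divergence $H$ is at least $g^2/C$. Put $T_0=z_\alpha\sigma$ and $\Lambda=\exp(-H+\gamma T_0/\sigma^2)$, so that $\Lambda\le Ce^{-g^2/C}$.

Let $\phi'$ be the conditional probability of $L'>\delta$ given $(X,V)$. Its null expectation is at most $\alpha$, and that of $\phi_\delta$ is exactly $\alpha$. Hence

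$$E(\phi'-\phi_\delta)\le\sum(\phi'-\phi_\delta)(f-\Lambda f_0)\le\sum|1\{T>T_0\}-\phi_\delta|\,|f-\Lambda f_0|.\tag{12}$$

Let $r=\sqrt n(|x/n-p^0|+|v/m-s^0|)$. Points with $r>2n^{1/8}$ contribute $O(1/n)$ by Hoeffding's inequality. At the other points, (a) with $\varepsilon/2$ gives

$$L_U-\delta=T-T_0+O\{(1+g)(1+r)/n\}.$$

So the summand in (12) vanishes outside the strip $|T-T_0|\le C(1+g)(1+r)/n$. Inside the strip $\gamma(T-T_0)/\sigma^2$ is bounded, and

$$|f-\Lambda f_0|\le C\Lambda f_0(1+g)^2(1+r)n^{-1/2}.$$

Stirling's formula gives $f_0\le Cn^{-1}e^{-r^2/C}$. For each integer $q\ge1$, the strip contains at most $C\sqrt n(1+g)q^2$ points with $q-1\le r<q$. Summing over $q$ bounds the contribution of the strip by $C\Lambda(1+g)^3/n=O(1/n)$. □

**5. A generalization.** Suppose there are $k$ independent samples. The $l$th consists of $n_l\ge1$ i.i.d. observations from an arbitrary distribution on $[0,1]$ with mean $\mu_l$. The parameter of interest is $\theta=\sum_lw_l\mu_l$. Replacing observations $z$ by $1-z$ where necessary, we may assume all $w_l>0$. This covers stratified differences of proportions, dose contrasts, paired proportions and the difference of two bounded means.

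For one sample $z=(z_1,\dots,z_n)$, arranged in increasing order, let

$$K(t;z)=\frac1{n!}\int_{t^-}^\infty e^{-u}\prod_{i=1}^n(u+tz_i)\,du.$$

For binary data this is (2). Let $z^{(r)}$ be the sample without $z_r$. Put $z_0=0$, $z_{n+1}=1$, and

$$f_0=\frac{(t^+)^n}{n!}\prod_iz_i,\qquad f_r=\frac{K(t;z^{(r)})}n\quad(1\le r\le n),\qquad f_{n+1}=\frac{e^t(t^-)^n}{n!}\prod_i(1-z_i).$$

LEMMA 2. *These numbers and functions form a splitting.*

PROOF. The function $K$ is a polynomial on $t\ge0$, and $K(t;z)=e^tK(-t;1-z)$. This gives the growth condition. Deleting a smaller observation leaves a larger one, which gives (S1). Integration by parts in $u$ and differentiation in $t$ give

$$K=\sum_{r=0}^{n+1}f_r,\qquad K'=\sum_{r=0}^{n+1}z_rf_r.\tag{13}$$

These also hold almost everywhere for $n=0$, if $(t^\pm)^0$ is read as $1\{\pm t>0\}$.

Define a symmetric nonnegative array as follows. For distinct $r,r'\in\{1,\dots,n\}$, let $h_{rr'}$ be $K$ for the sample without $z_r$ and $z_{r'}$, divided by $n(n-1)$. For $1\le r\le n$, let

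$$h_{r0}=\frac{(t^+)^{n-1}}{n!}\prod_{i\ne r}z_i,\qquad h_{r,n+1}=\frac{e^t(t^-)^{n-1}}{n!}\prod_{i\ne r}(1-z_i).$$

All remaining entries are zero. Then

$$f_r'-z_rf_r=\sum_{r'}(z_{r'}-z_r)h_{rr'}.$$

For $1\le r\le n$ this is (13) applied to $z^{(r)}$. For $r=0$ and $r=n+1$ it is direct differentiation. By symmetry of $h$,

$$Q_r=\sum_{r'\le r<r''}(z_{r''}-z_{r'})h_{r'r''}\ge0,\qquad Q_{n+1}=0.\qquad\square$$

Let $\phi_\tau$ be given by (6) for these $k$ splittings. Put $L_U=\sup\{\tau\in(0,\sum w_l):U<\phi_\tau\}$, with $\sup\varnothing=0$. Let $\hat\theta=\sum w_l\bar z_l$ and $\hat\sigma^2=\sum w_l^2\hat\sigma_l^2/n_l$, where $\bar z_l$ and $\hat\sigma_l^2$ are the sample means and variances. Let $N=\sum n_l$.

THEOREM 5. (a) *For all sample sizes, all distributions on $[0,1]$ and $0<\tau<\sum w_l$, the difference $\Pr(L_U>\tau)-\alpha$ has the same sign as $\theta-\tau$. In particular, the coverage probability is exactly $1-\alpha$ when $0<\theta<\sum w_l$.*

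(b) *If the distributions are fixed and nondegenerate, and each $n_l/N$ has a positive limit, then $L_U=\hat\theta-z_\alpha\hat\sigma+o_P(N^{-1/2})$.*

PROOF. Only regular indices contribute to (6). So $\phi_\tau-\alpha$ is an average over all ways of deleting one observation from each sample. Each term is the weighted sum of the deleted observations minus $\tau$, times a bounded positive function $\psi$ of the retained ones. By independence, $E\phi_\tau=\alpha+(\theta-\tau)E\psi$. Lemma 1 gives $\{L_U>\tau\}=\{U<\phi_\tau\}$, which proves (a).

For (b) we use two facts. Integrating one variable out of a log-concave function preserves log-concavity (Prékopa, 1973). Also, log-concave functions that converge pointwise to a multiple of a normal density converge locally uniformly, and for every $M$ they are eventually bounded by $C_Me^{-M|h|}$. The second fact follows from the monotonicity of the slopes of a concave function.

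Consider a sequence of samples whose means and variances converge to $\mu$ and $\sigma^2>0$. Let

$$\Gamma(h)=e^{-\bar z\sqrt n\,h}K(\sqrt n\,h;z),$$

which is log-concave. Substitute $u=n+\sqrt n\,\xi$ in the integral. The resulting integrand is log-concave in $\xi$. By Stirling's and Taylor's formulas it converges to

$$(2\pi)^{-1/2}\exp\{-\xi^2/2-\mu h\xi-(\mu^2+\sigma^2)h^2/2\}.$$

Hence $\Gamma(h)\to e^{-\sigma^2h^2/2}$. The same limit holds if any one observation is deleted from $K$.

Now put $\tau=\hat\theta-\zeta\hat\sigma$ and $t=h/\hat\sigma$. Along any sequence of regular indices, $e^{-\tau t}F_I(t)/F_I(0)\to e^{\zeta h-h^2/2}$, with domination. So $B_I/(A_I+B_I)\to\Phi(-\zeta)$ uniformly over regular $I$.

It remains to bound the other indices. By (13) and the boundedness of the functions $\Gamma$, the sum of $A_I+B_I$ over these indices is at most

$$C\sum_l\Big\{\frac1{b_l}\prod_i\frac{z_{l,i}}{b_l}+\frac1{1-b_l}\prod_i\frac{1-z_{l,i}}{1-b_l}\Big\},\qquad b_l=\bar z_l-\zeta\hat\sigma/w_l.$$

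On bounded sets, $\log y\le y-1-(y-1)^2/C$. So each product is at most $\exp\{O(\sqrt N)-N/C\}$. By (7), $\phi_\tau\to1$ if $\zeta>z_\alpha$, and $\phi_\tau\to0$ if $\zeta<z_\alpha$. The law of large numbers completes the proof. □

REMARK 5. A nonrandomized limit is obtained by replacing $U$ with $1-\eta$ and $\alpha$ with $(1-\eta)\alpha$. It is valid by Markov's inequality. The exponential bound above shows that (b) still holds with $\eta=1/N$.

REMARK 6. The choice $w=(1,\rho)$ and $\tau=\rho$, applied to $(X,V)$, gives a similar unbiased test of the relative risk hypothesis $p_1\le\rho p_0$, for every $\rho>0$.

Finally, let $X_1,\dots,X_k$ be independent Poisson variables with means $\lambda_l$. Let $\theta=\sum w_l\lambda_l$, where the weights are nonzero and at least one is positive. Let $(t_0,t_1)$ be the interval on which all $1+w_lt>0$. If all weights are positive, then $t_1=\infty$ and we restrict to $\tau>0$. Put

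$$F_x(t)=e^{-\tau t}\prod_l(1+w_lt)^{x_l},\qquad A(x)=\int_0^{t_1}F_x\,dt,\qquad B(x)=\int_{t_0}^0F_x\,dt.$$

With $\psi=\min\{\alpha A,(1-\alpha)B\}$ and $e_l$ the $l$th unit vector, define

$$\phi_\tau(x)=\alpha+\sum_lw_lx_l\psi(x-e_l)-\tau\psi(x).$$

Define $L_U$ from $\phi_\tau$ as before, with $\sup\varnothing$ the lower end of the range of $\tau$.

THEOREM 6. *For all $\lambda_1,\dots,\lambda_k$, we have $\Pr(L_U>\tau)=\alpha+(\theta-\tau)E\psi(X)$. If all $x_l\ge1$ and $\hat\sigma^2=\sum w_l^2x_l\to\infty$, then $L_U=\sum w_lx_l-z_\alpha\hat\sigma+o(\hat\sigma)$.*

PROOF. Let $J=\alpha A-(1-\alpha)B$. Then $J(x-e_l)\le J(x)$ if $w_l>0$, and the reverse holds if $w_l<0$. Integrating $F_x'=\sum w_lx_lF_{x-e_l}-\tau F_x$ on each side of 0 therefore gives

$$\phi_\tau(x)=\begin{cases}\alpha F_x(t_1)+\sum_{w_l<0}|w_l|x_lJ(x-e_l)^+,&J(x)\le0,\\[2pt] 1-(1-\alpha)F_x(t_0)-\sum_{w_l>0}w_lx_lJ(x-e_l)^-,&J(x)\ge0.\end{cases}\tag{14}$$

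Both expressions are nondecreasing in $\alpha$ and nonincreasing in $\tau$. Since $\phi_\tau$ is continuous, it has the same monotonicity. It equals 0 at $\alpha=0$ and 1 at $\alpha=1$, so it lies in $[0,1]$.

Next, $EB(X)=\int_{t_0}^0e^{(\theta-\tau)t}dt<\infty$, so $\psi(X)$ is integrable. The identity $EX_l\psi(X-e_l)=\lambda_lE\psi(X)$ gives the first assertion.

If all $x_l\ge1$, the boundary terms in (14) vanish. For $\tau=\sum w_lx_l-\zeta\hat\sigma$, the log-concave functions $F_x(h/\hat\sigma)$ and $F_{x-e_l}(h/\hat\sigma)$, extended by zero, converge to $e^{\zeta h-h^2/2}$. By (14), $\phi_\tau$ is eventually 1 if $\zeta>z_\alpha$, and eventually 0 if $\zeta<z_\alpha$. □

EXAMPLE 2. For the difference of two Poisson means, with observed counts $(x,y)$, (14) shows that

$$\frac{\int_{-1}^0e^{-\delta t}(1+t)^{x-1}(1-t)^y\,dt}{\int_{-1}^1e^{-\delta t}(1+t)^{x-1}(1-t)^y\,dt}$$

is a valid nonrandomized $p$-value for $\lambda_1-\lambda_2\le\delta$; it is taken to be 1 when $x=0$. At $\delta=0$ it is the conditional binomial $p$-value. For $(x,y)=(4,2)$ the 95% lower limit is $-3.62$, compared with $-4.744$ in Wang (2010).

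**6. Discussion.** Conditioning is not necessary for the exact removal of a nuisance parameter. Tocher's test is the member at $\delta=0$ of a family of similar unbiased tests, and this family inverts to a nested interval with constant coverage. The family is singled out by its form (Remark 4), is exactly optimal on explicit regions (Theorem 3), and loses only $O(1/n)$ in power at other interior alternatives (Theorem 4).

Two limitations remain. First, for $\delta>0$ we proved admissibility only when errors of both kinds are compared. We do not know whether $\phi_\delta$ is then admissible on power alone. Second, the nonrandomized limit $L$ shares the conservatism of Fisher's test in small samples. It does, however, supply an explicit ordering that satisfies Barnard's monotonicity conditions, and Theorem 1 of Wang (2010) applied to that ordering gives an interval that is never longer.
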